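\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage[nameinlink,capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PA}{\operatorname{PA}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A proof of the minimum von Neumann and R\'enyi entropy conjectures
for connected graphs via Laplacian determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(\mu_1,\ldots,\mu_n\) be the Laplacian eigenvalues of a connected
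graph \(G\) with \(n\) vertices and \(m=n-1+c\) edges. We prove that
\[
  \sum_i\mu_i\log\mu_i\le\frac{n\log n+(n+2c)\log(n+2c)}2+c,
\]
with equality only for the star. It follows that the star is the unique
connected graph of order \(n\) with minimum von Neumann entropy. This
answers a question asked by Passerini and Severini in 2008. We also show
that the star uniquely minimizes the R\'enyi \(\alpha\)-entropy for every
\(\alpha>1\), which proves a conjecture of Dairyko, Hogben, Lin,
Lockhart, Roberson, Severini, and Young. The range \(\alpha\ge1\) is best
possible. When \(n\) exceeds an absolute constant and \(0<\alpha<1\),
every minimizer is a pineapple graph, and for fixed \(\alpha\) its clique
has \((1+o(1))\bigl(2\alpha n/(1-\alpha)\bigr)^{1/(1+\alpha)}\) vertices.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Consider a simple graph \(G\) of order \(n\) and size \(m\ge1\), whose
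Laplacian \(L(G)\) has eigenvalues \(\mu_1\ge\cdots\ge\mu_n=0\). The
numbers \(\mu_i/(2m)\) form a probability distribution. The \emph{von
Neumann entropy} of \(G\) and, for positive \(\alpha\ne1\), its
\emph{R\'enyi \(\alpha\)-entropy} are
\begin{equation}\label{eq:definition}
  H_1(G)=-\sum_{i=1}^n\frac{\mu_i}{2m}\log\frac{\mu_i}{2m},
  \qquad
  H_\alpha(G)=\frac1{1-\alpha}\log\sum_{i=1}^n
  \Bigl(\frac{\mu_i}{2m}\Bigr)^\alpha .
\end{equation}
The first quantity was introduced by Braunstein, Ghosh, and Severini
\cite{BGS}, who regarded \(L(G)/(2m)\) as the density matrix of a quantum
state. It has since been used as a measure of regularity and
centralization in networks \cite{PS,MRT,SCD}.

Among all graphs of order \(n\), the von Neumann entropy is largest for
\(K_n\) and smallest for a single edge with isolated vertices \cite{BGS}.
The minimum over connected graphs is harder to find. A new edge raises
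both the eigenvalues and the normalizing factor \(2m\), and the entropy
can go down as a result \cite{Dairyko}. One therefore cannot simply pass
to a spanning tree. Passerini and Severini \cite{PS} asked whether the
minimum is attained by the star. Dairyko, Hogben, Lin, Lockhart,
Roberson, Severini, and Young \cite{Dairyko} conjectured a positive
answer, and made the same conjecture for R\'enyi entropy.

\begin{conjecture}\label{conj:star}
Every connected graph \(G\) of order \(n\ge2\) satisfies
\begin{enumerate}
\item[\rm(a)] \(H_1(G)\ge H_1(K_{1,n-1})\);
\item[\rm(b)] \(H_\alpha(G)\ge H_\alpha(K_{1,n-1})\) for all \(\alpha>1\).
\end{enumerate}
\end{conjecture}

Dairyko et al.\ checked (a) by computer for \(n\le8\) and proved it when
\(m\ge\binom n2/(\sqrt n-1)\), a condition met by almost all graphs. They
also proved (b) for \(\alpha=2\). Both proofs use the fact that \(H_2\)
depends only on the degrees. To our knowledge, (a) has remained open for
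sparse graphs, and (b) has remained open in general.

Majorization does not directly help in the sparse range. By the
Grone--Merris--Bai theorem \cite{Bai}, \(H_1(G)\) is at least the entropy
of the normalized conjugate degree sequence. For a path this lower bound
is less than \(\log2\), whereas \(H_1(K_{1,n-1})\sim\frac12\log n\).

Mojallal \cite{Mojallal} recently overcame a similar obstacle in the
maximum Laplacian energy problem, where Brouwer's inequality does not
detect connectedness. He used the Matrix--Tree theorem, together with
Bogdanowicz's theorem that a connected threshold graph has the fewest
spanning trees among connected graphs of given order and size
\cite{Bogdanowicz}. The resulting lower bound on the product of the
positive eigenvalues, combined with their known sum, gives the missing
additive estimate.

We use a similar comparison for entropy. In place of the number of spanning trees
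we use the whole family of determinants
\[
  D_G(x)=\det\bigl(xI+L(G)\bigr)\qquad(x>0).
\]
These count weighted spanning trees in the cone over \(G\), and a single
connected threshold graph bounds all of them from below. Integration
over \(x\) turns this comparison into one for \(\sum\mu_i\log\mu_i\). An
edge-by-edge estimate for threshold graphs then gives
\begin{equation}\label{eq:bound-intro}
  \sum_{i=1}^n\mu_i\log\mu_i
  \le\frac{n\log n+(n+2c)\log(n+2c)}2+c,
  \qquad c=m-n+1.
\end{equation}
The entropy bound obtained from \eqref{eq:bound-intro} increases with
\(m\) and is exact for the star, so (a) follows. A scalar interpolation
inequality shows that (a) implies (b).

Two of our tools are known. The reduction to threshold graphs uses the
transformation of Kelmans \cite{Kelmans81,Kelmans11}, also found by
Satyanarayana, Schoppmann, and Suffel \cite{SSS}; for its effect on the
coefficients of \(D_G\), see \cite{Csikvari,GZZ}. The monotonicity of
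entropy in the elementary symmetric functions is due to Mitchison and
Jozsa \cite{MJ}, and Stevanovi\'c \cite{Stevanovic} used the analogous
property of \(\sum\sqrt{\mu_i}\). We include short proofs of the strict
versions that we need.

The method also applies for \(\alpha<1\), where the answer changes. For
\(2\le\omega\le n\), the \emph{pineapple} \(\PA_{n,\omega}\) consists of a
clique \(K_\omega\) and \(n-\omega\) leaves with a common neighbor in the
clique; thus \(\PA_{n,2}=K_{1,n-1}\). We show that for large \(n\) every
minimizer is a pineapple, whatever the value of \(\alpha\). For each fixed
\(\alpha<1\), the star eventually ceases to be a minimizer.

\Cref{sec:preliminaries} contains two spectral lemmas and the statements
of our theorems. We prove \eqref{eq:bound-intro} in \cref{sec:bound} and
deduce Conjecture~\ref{conj:star}, with uniqueness, in
\cref{sec:entropy}. The range \(0<\alpha<1\) is the subject of
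\cref{sec:below}.

\section{Preliminaries and main results}\label{sec:preliminaries}

Logarithms are natural; the base does not affect the extremal graphs. Put
\(\varphi(x)=x\log x\), with \(\varphi(0)=0\), and write
\[
  \Phi(G)=\sum_{i=1}^n\varphi(\mu_i),
  \qquad
  W_\alpha(G)=\sum_{i=1}^n\mu_i^\alpha .
\]
Then \eqref{eq:definition} becomes
\begin{equation}\label{eq:entropy-identities}
  H_1(G)=\log(2m)-\frac{\Phi(G)}{2m},
  \qquad
  H_\alpha(G)=\frac1{1-\alpha}\log\frac{W_\alpha(G)}{(2m)^\alpha}.
\end{equation}

\begin{lemma}\label{lem:integral}
Let \(G\) and \(T\) have the same order and size, and suppose that
\(D_G(x)>D_T(x)\) for all \(x>0\). Then \(\Phi(G)<\Phi(T)\), and
\(H_\alpha(G)>H_\alpha(T)\) for \(0<\alpha\le1\).
\end{lemma}

\begin{proof}
We have \(\log(x^{-n}D_G(x))=\sum_i\log(1+\mu_i/x)\). For \(\mu\ge0\) and
\(X\to\infty\),
\[
  \int_0^X\log\Bigl(1+\frac\mu x\Bigr)dx
  =\varphi(X+\mu)-\varphi(X)-\varphi(\mu)
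  =\mu(1+\log X)-\varphi(\mu)+o(1).
\]
The two spectra have the same sum, so the terms linear in \(\mu\) cancel
and
\[
  \Phi(T)-\Phi(G)=\int_0^\infty\log\frac{D_G(x)}{D_T(x)}\,dx>0.
\]
For \(0<\alpha<1\), scaling gives
\(\int_0^\infty x^{\alpha-1}\log(1+\mu/x)\,dx=C_\alpha\mu^\alpha\), where
\(0<C_\alpha<\infty\). Hence \(W_\alpha(G)>W_\alpha(T)\). The entropy
inequalities follow from \eqref{eq:entropy-identities}.
\end{proof}

A graph is a \emph{threshold graph} if its vertices can be labelled
\(1,\ldots,n\) so that \(N(j)\setminus\{i\}\subseteq N(i)\) whenever
\(i<j\). We always use such a labelling and write edges as pairs \((i,j)\)
with \(i<j\). The defining condition is then equivalent to
\begin{equation}\label{eq:shifted}
  (i,j)\in E,\quad i'\le i,\quad j'\le j,\quad 1\le i'<j'
  \quad\Longrightarrow\quad(i',j')\in E.
\end{equation}
The degrees satisfy \(d_1\ge\cdots\ge d_n\), and the graph is connected
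exactly when vertex \(1\) is adjacent to all others. In that case we call
the \(m-n+1\) edges not containing vertex \(1\) the \emph{extra edges}.

For a function \(f\), put \(\Delta f(i)=f(i)-f(i-1)\).

\begin{lemma}\label{lem:weights}
If \(T\) is a threshold graph and \(f(0)=0\), then
\[
  \sum_{k=1}^nf(\mu_k(T))
  =\sum_{(i,j)\in E(T)}\bigl(\Delta f(i)+\Delta f(j)\bigr).
\]
\end{lemma}

\begin{proof}
Merris \cite{Merris} proved that the eigenvalues of a threshold graph are
\begin{equation}\label{eq:Merris}
  \mu_k(T)=|\{i:d_i\ge k\}|\qquad(1\le k\le n).
\end{equation}
The set in \eqref{eq:Merris} is \(\{1,\ldots,\mu_k\}\), so
\(f(\mu_k)=\sum_{i:\,d_i\ge k}\Delta f(i)\). Summing over \(k\) gives
\(\sum_id_i\Delta f(i)\), which is the stated sum over the edges.
\end{proof}

Our first theorem is the bound \eqref{eq:bound-intro}.

\begin{theorem}\label{thm:bound}
For \(y\ge0\), define
\[
  \Psi_n(y)=\frac{\varphi(n)+\varphi(n+2y)}2+y.
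\]
Every connected graph \(G\) of order \(n\ge2\) and size \(m\) satisfies
\[
  \Phi(G)\le\Psi_n(m-n+1),
\]
with equality if and only if \(G\cong K_{1,n-1}\).
\end{theorem}

The second theorem, our main result, settles both parts of
Conjecture~\ref{conj:star}.

\begin{theorem}\label{thm:main}
Let \(G\) be a connected graph of order \(n\ge2\), and let \(\alpha\ge1\).
Then
\[
  H_\alpha(G)\ge H_\alpha(K_{1,n-1}),
\]
with equality if and only if \(G\cong K_{1,n-1}\).
\end{theorem}

The third theorem covers the remaining values of \(\alpha\) for large
\(n\).

\begin{theorem}\label{thm:pineapple}
There is an absolute constant \(n_0\) with the following property. If
\(n\ge n_0\) and \(0<\alpha<1\), then every graph that minimizes
\(H_\alpha\) among connected graphs of order \(n\) is a pineapple.
\end{theorem}

\section{Proof of the spectral bound}\label{sec:bound}

We begin with the determinant comparison, in a form that is strict and
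keeps the graph connected.

\begin{proposition}[cf.\ \cite{Kelmans11,SSS,Csikvari,GZZ}]
\label{prop:compression}
Let \(G\) be a connected graph that is not a threshold graph. Then there
is a connected threshold graph \(T\) of the same order and size such that
\(D_G(x)>D_T(x)\) for all \(x>0\).
\end{proposition}

\begin{proof}
Suppose that \(u\) and \(v\) are at distance at most two and that
\[
  A=N(u)\setminus N[v],\qquad B=N(v)\setminus N[u]
\]
are both nonempty. Put \(C=N(u)\cap N(v)\). Form \(G'\) by replacing
\(vw\) with \(uw\) for every \(w\in B\). A path of length at most two
between \(u\) and \(v\) survives, so \(G'\) is connected. We claim that
\(D_G(x)>D_{G'}(x)\) for \(x>0\).

Let \(M\) be the principal submatrix of \(xI+L(G)\) on
\(R=V(G)\setminus\{u,v\}\). It is the same for \(G'\). Since \(M\) is
positive definite with nonpositive off-diagonal entries, \(K=M^{-1}\) is
entrywise nonnegative and has positive diagonal. Let \(y\) and \(z\) be the
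indicator vectors of the neighbors of \(u\) and \(v\) in \(R\). Then
\(M\one=x\one+y+z\), so \(K(y+z)=\one-xK\one\). Consequently, the Schur
complement of \(M\) in \(xI+L(G)\) has row sums
\[
  p=x(1+y^{\mathsf T}K\one),\qquad q=x(1+z^{\mathsf T}K\one).
\]
Its off-diagonal entry is \(-s\), where \(s=\delta+y^{\mathsf T}Kz\) and
\(\delta\in\{0,1\}\) records whether \(uv\) is an edge. Thus
\[
  D_G(x)=\bigl(pq+s(p+q)\bigr)\det M.
\]
Passing to \(G'\) changes \((y,z)\) from
\((\one_A+\one_C,\one_B+\one_C)\) to \((\one_A+\one_B+\one_C,\one_C)\).
This preserves \(p+q\) and lowers \(s\) by
\(\one_A^{\mathsf T}K\one_B\), so
\[
  \frac{D_G(x)-D_{G'}(x)}{\det M}
  =x^2(\one_A^{\mathsf T}K\one)(\one_B^{\mathsf T}K\one)
   +(p+q)\,\one_A^{\mathsf T}K\one_B>0.
\]
This proves the claim.

The operation increases the sum of the squared degrees by \(2|A||B|\).
Repeating it, we therefore reach a connected graph \(T\) in which \(A\) or
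\(B\) is empty for every pair at distance at most two. Let \(u\) have
maximum degree in \(T\). If a neighbor \(v\) of \(u\) had a neighbor
outside \(N[u]\), then \(B\ne\emptyset\), so \(A=\emptyset\) and
\(d_v>d_u\). Hence \(u\) is adjacent to all other vertices, and every pair
is at distance at most two. For any pair we have \(d_u-d_v=|A|-|B|\), so
\(B=\emptyset\) whenever \(d_u\ge d_v\). Labelling by nonincreasing degree
shows that \(T\) is a threshold graph. As \(G\) is not one, at least one
operation was performed.
\end{proof}

The next lemma bounds the contribution of a single extra edge.

\begin{lemma}\label{lem:edge}
Let \(i,j,k\) be integers with \(2\le i<j\le n\) and
\(2k\ge(i-1)(j-1)\). Then
\[
  \Delta\varphi(i)+\Delta\varphi(j)<\Psi_n(k)-\Psi_n(k-1).
\]
\end{lemma}

\begin{proof}
Put \(z=n+2k-1\ge4\). Since \(i+j\le2n-1\),
\[
  \Bigl(i-\frac12\Bigr)\Bigl(j-\frac12\Bigr)
  =(i-1)(j-1)+\frac{i+j}2-\frac34
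  \le z-\frac14<\sqrt{z^2-1}.
\]
Concavity of the logarithm gives
\(\Delta\varphi(i)=\int_{i-1}^i(1+\log x)\,dx\le1+\log(i-\frac12)\), and
likewise for \(j\). Using concavity once more, we obtain
\[
  \Delta\varphi(i)+\Delta\varphi(j)
  <2+\frac{\log(z-1)+\log(z+1)}2
  \le\int_{k-1}^k\bigl(2+\log(n+2y)\bigr)\,dy.
\]
The last integrand is \(\Psi_n'(y)\).
\end{proof}

\begin{proof}[Proof of \cref{thm:bound}]
First let \(G\) be a connected threshold graph, and apply
Lemma~\ref{lem:weights} with \(f=\varphi\). Since \(\Delta\varphi(1)=0\),
the edges at vertex \(1\) contribute \(\varphi(n)=\Psi_n(0)\).

List the \(c=m-n+1\) extra edges in lexicographic order, and let \((i,j)\)
be the \(k\)th. By \eqref{eq:shifted}, all pairs \((i',j')\) with
\(2\le i'\le i\) and \(i'<j'\le j\) are among the first \(k\) entries. Hence
\[
  2k\ge2\sum_{i'=2}^i(j-i')=(i-1)(2j-i-2)\ge(i-1)(j-1).
\]
By Lemma~\ref{lem:edge}, this edge contributes less than
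\(\Psi_n(k)-\Psi_n(k-1)\). Summing gives \(\Phi(G)\le\Psi_n(c)\). Equality
holds exactly when \(c=0\), that is, when \(G\) is the star.

If \(G\) is not a threshold graph, take \(T\) from
Proposition~\ref{prop:compression}. Then Lemma~\ref{lem:integral} gives
\(\Phi(G)<\Phi(T)\le\Psi_n(c)\).
\end{proof}

\section{Minimum von Neumann and R\'enyi entropy}\label{sec:entropy}

Dairyko et al.\ observed that part (b) of Conjecture~\ref{conj:star}
implies part (a), by letting \(\alpha\) tend to \(1\). We need the
converse.

\begin{lemma}\label{lem:transfer}
Let \(G\) be connected of order \(n\ge2\). If
\(H_1(G)>H_1(K_{1,n-1})\), then \(H_\alpha(G)>H_\alpha(K_{1,n-1})\) for
every \(\alpha>1\).
\end{lemma}

\begin{proof}
Put \(a=1/(2n-2)\) and \(b=n/(2n-2)\). For \(1\le i\le n-1\), let
\(p_i=\mu_i(G)/(2m)\), and let \(q_i\) be the corresponding number for the
star. Then \(q_1=b\) and \(q_i=a\) for \(i\ge2\). Also \(0<p_i\le b\),
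because \(\mu_1(G)\le n\) and \(m\ge n-1\).

For a differentiable function \(f\), write
\(\widetilde f(x)=f(x)-f(a)-f'(a)(x-a)\). Take \(f(x)=x^\alpha\) and set
\[
  \lambda=\widetilde f(b)/\widetilde\varphi(b),
  \qquad
  u=\lambda\widetilde\varphi-\widetilde f.
\]
Strict convexity gives \(\lambda>0\). Since \(u(a)=u'(a)=u(b)=0\), two
applications of Rolle's theorem give \(\xi\in(a,b)\) with \(u''(\xi)=0\).
The function
\[
  xu''(x)=\lambda-\alpha(\alpha-1)x^{\alpha-1}
\]
is decreasing. Hence \(u\) is convex on \((0,\xi]\), and it is nonnegative
there because \(u(a)=u'(a)=0\). On \([\xi,b]\) it is concave with
nonnegative end values. Thus \(u\ge0\) on \((0,b]\).

It follows that \(\sum_iu(p_i)\ge0=\sum_iu(q_i)\). Both lists have
\(n-1\) entries and sum \(1\), so the affine terms cancel, leaving
\[
  \sum_iq_i^\alpha-\sum_ip_i^\alpha
  \ge\lambda\bigl(H_1(G)-H_1(K_{1,n-1})\bigr)>0.
\]
As \(1-\alpha<0\), this is the required inequality.
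\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
For \(y\ge0\), put
\[
  F_n(y)=\log\bigl(2(n-1+y)\bigr)-\frac{\Psi_n(y)}{2(n-1+y)}.
\]
By \eqref{eq:entropy-identities} and \cref{thm:bound}, we have
\(H_1(K_{1,n-1})=F_n(0)\), while every other connected graph \(G\) of
order \(n\) satisfies \(H_1(G)>F_n(m-n+1)\). Since
\(\Psi_n'(y)=2+\log(n+2y)\),
\begin{align*}
  2(n-1+y)^2F_n'(y)
  &=\Psi_n(y)-(n-1+y)\log(n+2y)\\
  &=\Bigl[y-\frac n2\log\Bigl(1+\frac{2y}n\Bigr)\Bigr]+\log(n+2y)>0,
\end{align*}
where we used \(\log(1+t)\le t\). Thus \(F_n\) is increasing, and
\(H_1(G)>H_1(K_{1,n-1})\) unless \(G\) is the star.
Lemma~\ref{lem:transfer} extends this strict inequality to all
\(\alpha>1\).
\end{proof}

Substituting the spectrum of the star gives the extremal values.

\begin{corollary}\label{cor:value}
The minimum of \(H_\alpha\) over connected graphs of order \(n\ge2\) is
\[
\begin{cases}
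  \displaystyle\log(2n-2)-\frac{n\log n}{2n-2},&\alpha=1,\\[8pt]
  \displaystyle\frac1{\alpha-1}
  \log\frac{(2n-2)^\alpha}{n^\alpha+n-2},&\alpha>1.
\end{cases}
\]
\end{corollary}

\begin{remark}
The one other conjecture in \cite{Dairyko} says that \(P_n\) maximizes
\(H_1\) among trees of order \(n\). This is a direct consequence of known
results. For a tree \(T\), each coefficient of \(D_T\) is at most the
corresponding coefficient of \(D_{P_n}\) \cite{ZG,Mohar}. The coefficient
of \(x^{n-2}\) is \(2m^2-m-\frac12\sum d_i^2\), which is strictly largest
for the path. So Lemma~\ref{lem:integral} gives \(H_1(T)<H_1(P_n)\) for
\(T\not\cong P_n\). See \cite{LiuTang} for related extremal properties of
paths.
\end{remark}

\section{Extremal graphs for \texorpdfstring{\(0<\alpha<1\)}{0<alpha<1}}
\label{sec:below}

In this section \(0<\alpha<1\) and \(\eps=1-\alpha\). A \emph{minimizer} is
a graph with least \(H_\alpha\) among connected graphs of order \(n\).
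Equivalently, it minimizes \(W_\alpha/m^\alpha\). By
Proposition~\ref{prop:compression} and Lemma~\ref{lem:integral}, every
minimizer is a threshold graph. Put
\[
  g(i)=i^\alpha-(i-1)^\alpha=\alpha\int_{i-1}^ix^{-\eps}\,dx.
\]
The function \(g\) is strictly decreasing, and \(g(i)\ge\alpha i^{-\eps}\).
Give the edge \((i,j)\) the \emph{weight} \(g(i)+g(j)\). By
Lemma~\ref{lem:weights}, the total weight of a threshold graph is
\(W_\alpha\).

In a connected threshold graph, let \(h_j\) be the number of neighbors of
\(j\) with smaller label. By \eqref{eq:shifted}, these neighbors are
\(1,\ldots,h_j\), and there is an \(\omega\ge2\) such that
\begin{equation}\label{eq:heights}
  h_j=j-1\quad(j\le\omega),
  \qquad
  \omega>h_{\omega+1}\ge\cdots\ge h_n\ge1.
\end{equation}
Conversely, every such sequence defines a connected threshold graph, and
this remains true if \(h_{\omega+1}=\omega\) is allowed. If \(h_j=1\) for
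all \(j>\omega\), the graph is \(\PA_{n,\omega}\).

\begin{lemma}\label{lem:block}
Let \(T\) be a minimizer that is not a pineapple, with size \(m\) and
\(W=W_\alpha(T)\). Then there are integers \(h\) and \(N\), with
\(2\le h<\omega<N\le n\), such that \(h_j=h\) for \(\omega<j\le N\) and
\(h_j=1\) for \(j>N\). With \(b=N-\omega\) and
\(\gamma=(N^\alpha-\omega^\alpha)/b\), we have
\begin{gather}
  m<2bh,\qquad\omega<2b,\label{eq:heavy}\\
  1+\frac\gamma{g(h)}\le\frac{h^\eps W}m\le1+\frac\gamma{g(h+1)},
  \label{eq:rows}\\
  \frac{h^\alpha-1}{h-1}+g(N)\le\frac{\alpha W}{m-h+1}.\label{eq:column}
\end{gather}
\end{lemma}

\begin{proof}
For \(0<t<1\), set
\[
  P(t)=\frac{(1+t)^\alpha-1}t,\qquad
  Q(t)=\frac{1-(1-t)^\alpha}t,\qquad
  \theta(t)=\frac{Q(t)}{P(t)}-1.
\]
By concavity, \(P\) decreases and \(Q\) increases. The function
\((Q(t)-P(t))/t\) is a power series in \(t^2\) with positive coefficients,
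so \(\theta(t)/t\) increases.

Take a maximal interval of labels \(j>\omega\) on which \(h_j\) has a
constant value \(h\ge2\). Let \(b\) be its length, let \(\gamma\) be the mean
of \(g\) on it, and put \(t=b/m\le1/h\). Replacing \(h\) by \(h+1\), or by
\(h-1\), throughout the interval gives a connected threshold graph of size
\(m+b\), or \(m-b\). The minimality of \(W/m^\alpha\) therefore yields
\begin{equation}\label{eq:two-moves}
  g(h+1)+\gamma\ge\frac WmP(t),
  \qquad
  g(h)+\gamma\le\frac WmQ(t).
\end{equation}
Since \(P(1/h)=h^\eps g(h+1)\) and \(Q(1/h)=h^\eps g(h)\), these
inequalities imply \eqref{eq:rows}. Dividing one by the other and using
\(\gamma<g(h+1)\), we also get
\[
  \frac{\theta(1/h)}2=\frac{g(h)-g(h+1)}{2g(h+1)}
  <\frac{g(h)-g(h+1)}{g(h+1)+\gamma}
  \le\theta(t)\le ht\,\theta(1/h).
\]
Thus \(m<2bh\). As \(m=\sum_jh_j\), there is only one such interval. It
must be \(\{\omega+1,\ldots,N\}\) for some \(N\), and \(\gamma\) has the
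stated value. Moreover \(bh>m-bh\ge\binom\omega2\ge\omega h/2\), so
\(\omega<2b\).

Finally, replacing \(h_N\) by \(1\) removes \(h-1\) edges of total weight
\(h^\alpha-1+(h-1)g(N)\). By minimality, the left side of
\eqref{eq:column} is at most \((W/m)\,Q((h-1)/m)\). Now use
\(Q(t)\le\alpha/(1-t)\).
\end{proof}

Put \(r=n-N\). By \eqref{eq:Merris}, the graph in Lemma~\ref{lem:block} has
Laplacian spectrum
\begin{equation}\label{eq:block-spectrum}
  \{n,\ N^{[h-1]},\ \omega^{[\omega-h-1]},\ h^{[b]},\ 1^{[r]},\ 0\},
\end{equation}
where brackets indicate multiplicities.

\begin{proof}[Proof of \cref{thm:pineapple}]
Suppose that the theorem fails. Then there is a sequence of minimizers
\(T\) as in Lemma~\ref{lem:block} with \(n\to\infty\), where \(\alpha\) may
depend on \(n\). Since \(n-1\le m<2bh<4b^2\), we have \(b\to\infty\) and
\(h/m\le1/b\to0\). Passing to a subsequence, assume that
\(\eps\to\eps_0\in[0,1]\) and that \(h\) is either constant or tends to
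infinity.

\medskip\noindent
\emph{Case 1: \(\eps_0>0\).}
Put
\[
  X=\frac1{h-1}\int_1^h\Bigl(\frac hx\Bigr)^\eps dx,
  \qquad
  Y=\frac1b\int_\omega^N\Bigl(\frac{h+1}x\Bigr)^\eps dx.
\]
Then \(\gamma/g(h+1)\le Y\le1\). Multiplying \eqref{eq:column} by
\(h^\eps/\alpha\) and using \eqref{eq:rows} gives
\begin{equation}\label{eq:XY}
  X+(h/N)^\eps\le1+Y+o(1).
\end{equation}
For \(0<\eta\le\eps\), lowering the exponent to \(\eta\) and averaging over
\([0,N]\) can only increase \(Y\). Hence
\begin{equation}\label{eq:Y}
  Y\le\frac1{1-\eta}\Bigl(\frac{h+1}N\Bigr)^\eta .
\end{equation}
We may assume that \(h/N\to s\), and \(s\le2/3\) by \eqref{eq:heavy}.

If \(s=0\), then \eqref{eq:Y} with \(\eta=\eps_0/2\) gives \(Y\to0\). But
\(X\ge(2h/(h+1))^\eps\ge(4/3)^\eps\) by convexity, contrary to
\eqref{eq:XY}.

If \(s>0\), then \(h\to\infty\), and Fatou's lemma gives
\(\liminf X\ge\int_0^1y^{-\eps_0}dy\). By \eqref{eq:XY}, this forces
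\(\eps_0<1\). Taking \(\eta=\eps\) and passing to the limit, we obtain
\[
  \frac1{1-\eps_0}+s^{\eps_0}\le1+\frac{s^{\eps_0}}{1-\eps_0}.
\]
This says that \(s\ge1\), again a contradiction.

\medskip
From now on \(\eps\to0\). The graph \(T\) has \(c=c_1+c_2\) extra edges, of
which \(c_1=\binom{\omega-1}2\) lie in the clique \(\{1,\ldots,\omega\}\)
and \(c_2=b(h-1)\) do not. By \eqref{eq:heavy}, \(c_2>m/4\ge c/4\); in
particular, \(c\to\infty\). Let \(w\) be the total weight of the extra edges.

Compare \(T\) with the connected threshold graph of order \(n\) whose extra
edges are the first \(c\) pairs in the list
\((2,3),(2,4),(3,4),(2,5),\ldots\). Let \(k\) be the largest label in these
pairs, so that \(k\ge\omega\) and \(k^2\sim2c\). Each label occurs in at most
\(k\) of the pairs. The two graphs have the same size, so minimality gives
\[
  w\le2c\,\alpha k^{-\eps}+k\sum_{i=1}^k\bigl(g(i)-\alpha k^{-\eps}\bigr)
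  =k^{-\eps}(2\alpha c+\eps k^2).
\]
Therefore
\begin{equation}\label{eq:colex}
  \frac w{2\alpha c}\le k^{-\eps}\bigl(1+\eps+o(\eps)\bigr).
\end{equation}

\medskip\noindent
\emph{Case 2: \(\eps\to0\) and \(h\to\infty\).}
Let \(Z=\Phi(T)-\varphi(n)\), which is the sum of
\(\Delta\varphi(i)+\Delta\varphi(j)\) over the extra edges. Jensen's
inequality gives \(g(i)/\alpha\ge\exp(\eps-\eps\Delta\varphi(i))\). By
AM--GM, \(w/(2\alpha c)\ge\exp(\eps-\eps Z/(2c))\). Together with
\eqref{eq:colex}, this yields
\begin{equation}\label{eq:Z-lower}
  Z\ge c\log(2c)-o(c).
\end{equation}

Put \(z=\omega/b<2\) and \(\psi(y)=y\log(1+1/y)\). With \(\psi(0)=0\), the
function \(\psi\) is continuous and increasing on \([0,\infty)\). From
\eqref{eq:block-spectrum},
\begin{align*}
  Z&=(\omega-2)\varphi(\omega)
     +(h-1)\bigl(\varphi(N)-\varphi(\omega)\bigr)+b\varphi(h)\\
   &=c_1\log(2c_1)+c_2\bigl(\log(hN)+\psi(z)\bigr)+o(c).
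\end{align*}
On the other hand,
\(c\log(2c)=c_1\log(2c_1)+c_2\bigl(\log(2c)+\psi(c_1/c_2)\bigr)\).
Since \(\omega-2\ge h-1\), we have
\[
  \frac{c_1}{c_2}\ge\frac{\omega-1}{2b}=\frac z2-o(1),
  \qquad
  \frac{2c}{hN}\ge\frac{2+z}{1+z}-o(1).
\]
Consequently,
\begin{align*}
  \frac{c\log(2c)-Z}{c_2}
  &\ge\log\frac{2+z}{1+z}+\psi(z/2)-\psi(z)-o(1)\\
  &=\frac{\varphi(z+2)-2\varphi(z+1)+\varphi(z)}2-o(1)
  \ge\frac18-o(1),
\end{align*}
because \(\varphi''\ge1/4\) on \((0,4]\). As \(c_2>c/4\), this contradicts
\eqref{eq:Z-lower}.

\medskip\noindent
\emph{Case 3: \(\eps\to0\) and \(h\) is constant.}
By \eqref{eq:heavy}, the numbers \(b,N,c,m\) are all \(\Theta(n)\), and
\(\omega\le k=\Theta(\sqrt n)\). We may assume that
\(n^{-\eps/2}\to\rho\in[0,1]\), so that \(k^{-\eps}\to\rho\). Each extra
edge in the clique has weight at least \(2\alpha k^{-\eps}\), and every
other extra edge has weight at least \(\alpha(h^{-\eps}+n^{-\eps})\). Thus
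\[
  \frac wc\ge2\rho+\frac{(1-\rho)^2}4-o(1),
\]
and \eqref{eq:colex} forces \(\rho=1\). In particular,
\(\kappa=(h/N)^\eps\) tends to \(1\).

We now estimate \(h^\eps W/m\) to within \(o(\eps)\). First,
\begin{gather*}
  0\le N^{-\eps}-\gamma=\frac\omega b(\omega^{-\eps}-N^{-\eps})
  \le\frac{\eps\,\omega\log N}b=o(\eps),\\
  h^\eps g(h)=h-(h-1)\Bigl(\frac h{h-1}\Bigr)^\eps
  \le1-\eps(h-1)\log\frac h{h-1}\le1-\eps\log2.
\end{gather*}
Hence the left inequality in \eqref{eq:rows} gives
\begin{equation}\label{eq:W-lower}
  \frac{h^\eps W}m\ge1+\kappa+\eps\log2-o(\eps).
\end{equation}

For an upper bound, put \(a=\omega(\omega-h-1)/2\). By
\eqref{eq:block-spectrum} and \(n=N+r\),
\[
  m=\frac{h(N+b)}2+r+a,
  \qquad
  h^\eps W\le h(N\kappa+b)+r\bigl(h^\eps+(h/n)^\eps\bigr)
  +2a(h/\omega)^\eps .
\]
We compare these expressions term by term. Since \(\kappa\le1\) and
\(b\le N\),
\[
  h(N\kappa+b)\le(1+\kappa)\frac{h(N+b)}2.
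\]
Next, \((h/n)^\eps=\kappa(N/n)^\eps\) and \(r\le n\), so
\[
  r\bigl(h^\eps+(h/n)^\eps-1-\kappa\bigr)
  =\eps r\log\frac{hN}n+o(\eps n)
  \le\frac{\eps hN}{\mathrm e}+o(\eps n).
\]
Finally, put \(y=\omega^2/(hN)\). Then \(a\le hNy/2\) and
\(2(h/\omega)^\eps\le1+(h/\omega)^{2\eps}=1+\kappa y^{-\eps}\). Hence
\[
  a\bigl(2(h/\omega)^\eps-1-\kappa\bigr)
  \le\frac{hN}2\max_{0\le v\le1}(v^\alpha-v)
  =\frac{hN}2\,\eps\alpha^{\alpha/\eps}
  =\frac{\eps hN}{2\mathrm e}+o(\eps n).
\]
Since \(hN/m\le N/b\to1\), the three estimates give
\[
  \frac{h^\eps W}m\le1+\kappa+\frac{3\eps}{2\mathrm e}+o(\eps).
\]
This contradicts \eqref{eq:W-lower}, because
\(3/(2\mathrm e)<0.56<\log2\).
\end{proof}

It remains to optimize the size of the clique.

\begin{corollary}\label{cor:clique}
Fix \(0<\alpha<1\). As \(n\to\infty\), every minimizer is a pineapple
\(\PA_{n,\omega}\) with
\[
  \omega=(1+o(1))\Bigl(\frac{2\alpha n}{1-\alpha}\Bigr)^{1/(1+\alpha)},
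  \qquad
  H_\alpha(\PA_{n,\omega})=\frac{\log n}{1+\alpha}+O(1).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:Merris}, the spectrum of \(\PA_{n,\omega}\) is
\(\{n,\omega^{[\omega-2]},1^{[n-\omega]},0\}\). Write
\(\omega=yn^{1/(1+\alpha)}\) and \(\beta=(1-\alpha)/(1+\alpha)\). Uniformly
for \(2\le\omega\le n\),
\[
  \frac{W_\alpha}{(2m)^\alpha}
  =(1+o(1))\frac{n+\omega^{1+\alpha}}{(\omega^2+2n)^\alpha}
  =(1+o(1))\,n^\beta\,\frac{1+y^{1+\alpha}}{(y^2+2n^{-\beta})^\alpha}.
\]
The last fraction tends to infinity along any sequence with \(y\to0\) or
\(y\to\infty\). On compact subsets of \((0,\infty)\) it converges uniformly
to \(y^{-2\alpha}+y^{1-\alpha}\), whose unique minimum is at
\(y^{1+\alpha}=2\alpha/(1-\alpha)\). Both assertions now follow from
\cref{thm:pineapple} and \eqref{eq:entropy-identities}.
\end{proof}

\begin{remark}
For fixed \(\alpha<1\), the star has \(H_\alpha=\log n+O(1)\). Thus
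\cref{thm:main} cannot be extended to any \(\alpha\in(0,1)\). Our proof of
\cref{thm:pineapple} gives no explicit value of \(n_0\), and we do not know
whether its conclusion holds for every \(n\).
\end{remark}

\end{document}
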